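# A short proof of Smith's existence theorem for graphs of constant special Lagrangian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of G. Smith's existence theorem for the Dirichlet problem for hypersurfaces of constant special Lagrangian curvature in Hadamard manifolds, including the endpoint angle. We solve a penalized equation on a closed manifold and pass to the limit. One differential inequality supplies all the curvature bounds. The proof needs no boundary curvature estimates, no smoothing of the barrier, and no compactness theory for special Legendrian submanifolds.

## 1. Introduction

### The theorem

For a symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_i$, put
$$\Theta(A)=\sum_i\arctan\lambda_i .$$
This is a smooth increasing function of $A$. Fix an angle $\theta>0$ with $(n-1)\pi/2\le\theta<n\pi/2$. The rescaled *special Lagrangian curvature* of $A>0$ is $\hat R_\theta(A)=\rho\tan(\theta/n)$, where $\rho>0$ solves $\Theta(A/\rho)=\theta$. It is $0$ when $A\ge0$ is singular. For a hypersurface, $A$ is the shape operator.

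Let $M^{n+1}$ be a Hadamard manifold and $H$ a smooth, locally convex, immersed hypersurface with outward unit normal $N_H$. Let $\Omega\subset H$ be open with compact closure. The *graph* of $f:\overline\Omega\to[0,\infty)$ is the map $x\mapsto\exp_x(f(x)N_H(x))$.

A graph is *convex* if it locally bounds a convex set lying below it. It satisfies $\hat R_\theta\ge R_1$ *weakly* if, at each interior point and for each $r'<R_1$, it is touched from above by a smooth convex hypersurface with $\hat R_\theta\ge r'$ at that point.

**Theorem.** *Let $f:\overline\Omega\to[0,\infty)$ be continuous, locally Lipschitz in $\Omega$, and zero on $\partial\Omega$. Suppose that $\hat R_\theta(H)=R_0$, and that the graph of $f$ is convex with $\hat R_\theta\ge R_1$ weakly. Then for every $r\in[R_0,R_1]$ there is $u\in C^0(\overline\Omega)\cap C^\infty(\Omega)$, with $0\le u\le f$, whose graph is convex and has $\hat R_\theta=r$. If $f$ is Lipschitz on $\overline\Omega$, so is $u$.*

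This contains the main theorem of [S1], Theorem 1.1, in both its cases. The statement there also assumes that $R_1\le1$, that $\partial\Omega$ satisfies a strict convexity condition, and, when $\theta=(n-1)\pi/2$, that the barrier is $\epsilon$-convex. We use none of these assumptions, and no regularity of $\partial\Omega$. The further results that [S1] derives from Theorem 1.1, such as its extensions by the Perron method, are not revisited here.

### Previous work

The proof in [S1] smooths the barrier and runs the continuity method up to the boundary. It needs two separate barrier constructions for the second derivatives at the boundary, and boundary $C^{2,\alpha}$ theory. It also uses the rigidity and compactness theorems of [S2]. The compactness theorem rests on special Legendrian geometry and on a Bernstein theorem of Jost–Xin and Yuan.

Smith later extended the result to the parametric Plateau problem in nonpositive curvature [S3]. That paper drops the first two assumptions above, keeps the third, and uses [S1] as its analytic core. In [S4] he treats general convex curvature functions with smooth barriers, again through boundary estimates. Qiu and Zhou [QZ] prove interior curvature estimates for the equation in Euclidean space by integral methods. I know of no earlier proof of the theorem that avoids boundary curvature estimates.

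### What is new

We replace the Dirichlet problem by the equation
$$\Theta\big(A+\langle V,N\rangle I\big)=\vartheta \tag{1}$$
for a *closed* graph with unit normal $N$, where $\vartheta$ is slightly larger than $\theta$. The vertical vector field $V$ is a penalty: it is small below the barrier and large above it. A penalty of this form cancels exactly against the bad quadratic term that it creates in Simons' identity. One inequality, Lemma 1, therefore gives both the solvability of (1) and the interior estimate needed to remove the penalty. The barrier enters only through touching arguments, so it need not be smooth.

Several ideas are borrowed.

- Penalizing the domain is P.-L. Lions' method for the Monge–Ampère equation [L].
- Closed hypersurfaces between barriers were studied by Gerhardt [G]. The parity argument we use for them is Smale's [Sm].
- For $V=0$ in Euclidean space, Lemma 1 is a form of the trace Jacobi inequality of [QZ], which follows work of Warren and Yuan. For $V=0$, a version without the gradient term is in [S1].
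- The last test function is of Pogorelov type; compare [SUW].

Besides basic Riemannian geometry, including the Codazzi and Simons identities (see [Hu, §2]), we use only Sard's theorem, linear Schauder theory, and the interior Evans–Krylov estimate [GT, Theorem 17.14]. The last says that, for a smooth equation $F(x,u,Du,D^2u)=0$ that is uniformly elliptic and concave in $D^2u$, a $C^2$ bound on a smooth solution gives an interior $C^{2,\alpha}$ bound.

## 2. A differential inequality

Let $\Sigma$ be a smooth hypersurface in a Riemannian manifold with connection $\bar\nabla$. Let $N$ be its unit normal and $A=\bar\nabla N$. Let $V$ be a smooth ambient vector field, with $|V|\le v_0$ along $\Sigma$ for a constant $v_0$. Put
$$s=\langle V,N\rangle,\qquad B=A+sI,\qquad h=\operatorname{tr}A+n(1+v_0).$$
Suppose that (1) holds with a constant $\vartheta\in[\theta,n\pi/2)$.

At a given point, take an orthonormal frame $e_i$ diagonalizing $B$, with eigenvalues $\mu_1\ge\dots\ge\mu_n$. Set
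$$F_i=\frac1{1+\mu_i^2},\qquad T=\sum_i F_i,\qquad \sigma=\sum_i F_i\mu_i .$$
The angles $\omega_i=\pi/2-\arctan\mu_i$ are positive, with sum $\alpha=n\pi/2-\vartheta\le\pi/2$. Each is less than $\pi/2$, and at most one exceeds $\pi/4$. Also $F_i=\sin^2\omega_i$ and $F_i\mu_i=\frac12\sin2\omega_i$. Since sine is subadditive on $[0,\pi]$, we get
$$\mu_n>0,\qquad \mu_i\ge1\ \ (i<n),\qquad T\ge\sin^2\frac\alpha n,\qquad \sigma>0,\qquad \sigma\ge\tfrac12\sin2\alpha. \tag{2}$$
In particular $h\ge n+\operatorname{tr}B$ and $1+|A|=O(h)$.

For functions on $\Sigma$, with semicolons denoting covariant derivatives on $\Sigma$, define
$$Lw=\sum_iF_i\,w_{;ii}+T\langle V,\nabla w\rangle,\qquad |\nabla w|_F^2=\sum_iF_i\,w_{;i}^2 .$$
The Hessian on $\Sigma$ of an ambient function $\eta$ is $\bar\nabla^2\eta-d\eta(N)A$. Hence
$$L\eta=\sum_iF_i\,\bar\nabla^2\eta(e_i,e_i)+T\,d\eta(V)-\sigma\,d\eta(N). \tag{3}$$

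**Lemma 1.** *We have*
$$L\log h\ \ge\ \tfrac12|\nabla\log h|_F^2+\frac{\sigma h}{2n}-C_1 .$$
*The constant $C_1$ depends only on $n$, $v_0$, and bounds along $\Sigma$ for $\bar\nabla V$, $\bar\nabla^2V$, the ambient curvature tensor and its first derivative. It does not depend on $\vartheta$.*

*Proof.* We have $D\Theta(B)E=\operatorname{tr}\big((I+B^2)^{-1}E\big)$. Differentiating (1) once and twice gives
$$\sum_iF_iB_{ii;k}=0,\qquad \sum_iF_i(\Delta B)_{ii}=Q:=2\sum_{i,j,k}\mu_iF_iF_jB_{ij;k}^2 . \tag{4}$$
The Codazzi equation says $A_{ij;k}-A_{ik;j}=O(1)$, and Simons' identity says
$$\Delta A=\nabla^2h+(\operatorname{tr}A)A^2-|A|^2A+O(h).$$
Next, $s_{;k}=\langle\bar\nabla_{e_k}V,N\rangle+\langle V,Ae_k\rangle=O(1+\mu_k)$. Differentiating this formula and using Codazzi,
$$\Delta s=\langle V,\nabla h\rangle-|A|^2s+O(h).$$
Insert these into (4). The two terms containing $|A|^2$ combine to $-\sigma|A|^2$, and $\sum_iF_i(A^2)_{ii}=\sum_iF_i(\mu_i-s)^2$ is bounded. Therefore
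$$Lh=Q+\sigma|A|^2+O(h). \tag{5}$$

It remains to bound $Q$ from below. By the first equation in (4),
$$h_{;k}=\sum_{i<n}\Big(1-\frac{F_i}{F_n}\Big)B_{ii;k}-ns_{;k},$$
and the coefficients in the sum lie in $[0,1]$. By Codazzi,
$$B_{ii;k}-B_{ik;i}=(1-\delta_{ik})s_{;k}+O(1).$$
So $|h_{;k}|\le\sum_{i<n}|B_{ik;i}|+C(1+\mu_k)$. By (2),
$$\sum_{i<n}\frac1{\mu_iF_i}=\sum_{i<n}\Big(\mu_i+\frac1{\mu_i}\Big)\le h .$$
The inequality $(x+y)^2\le\frac43x^2+4y^2$ and Cauchy–Schwarz now give
$$h_{;k}^2\le\frac43\,h\sum_{i<n}\mu_iF_iB_{ik;i}^2+C(1+\mu_k^2).$$
Multiply by $F_k$ and sum over $k$. All terms of $Q$ are nonnegative, so
$$|\nabla h|_F^2\le\tfrac23\,hQ+C. \tag{6}$$
Finally, $L\log h=Lh/h-|\nabla\log h|_F^2$, while $|A|^2\ge h^2/(2n)-C$ and $\sigma\le n/2$. The lemma follows from (5) and (6). ∎

## 3. Closed graphs

Let $X$ be a closed $n$-manifold and $g=dt^2+g_t$ a smooth metric on $X\times[0,b]$. On $X$ we use the metric $g_0$ and its connection $D$. The graph of $u:X\to[0,b]$ has induced metric $\gamma=g_u+du^2$ and upward unit normal $N=\nu\,\bar\nabla(t-u)$, where
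$$\nu=\langle N,\partial_t\rangle=\big(1+|du|^2_{g_u}\big)^{-1/2}.$$
Its second fundamental form is $\nu\,\bar\nabla^2(t-u)$, evaluated on the vectors $\xi+du(\xi)\partial_t$ with $\xi\in TX$. So its shape operator has the form
$$A[u]=\nu\,\gamma^{-1}\big(-D^2u+S(x,u,Du)\big),\qquad |S|\le C(1+|Du|^2), \tag{7}$$
with $S$ smooth. There is no cubic term in $S$, because $\bar\nabla^2(t-u)(\partial_t,\partial_t)=0$.

For a smooth function $\beta$ on $X\times[0,b]$, possibly constant, put
$$P_\beta[u]=\Theta\big(A[u]+\beta(x,u)\,\nu I\big).$$
Then $P_\beta[u]=\vartheta$ is equation (1) with $V=\beta\,\partial_t$. We always take $\vartheta\in[\theta,n\pi/2)$. The operator is elliptic, is increasing in $\beta$, and has the following two properties.

**Touching.** If $w$ touches $u$ from below at $x$, then $P_\beta[w](x)\ge P_\beta[u](x)$. This follows from (7).

**Regularity.** For smooth solutions, local bounds on $|Du|$ and $h$ give local bounds on all derivatives. Indeed, they bound $D^2u$. Since $\arctan\mu_n\ge\theta-(n-1)\arctan h$, they also confine the $\mu_i$ to a compact interval in $(0,\infty)$. Modify $\arctan$ outside this interval so that it becomes smooth and concave on $\mathbb R$, with derivative between two positive constants. The equation is then concave and uniformly elliptic in $-D^2u$, and the Evans–Krylov and Schauder estimates apply.

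**Lemma 2.** *If $u$ is a smooth solution of $P_\beta[u]=\vartheta$ on the ball of radius $d$ about $x\in X$, then*
$$|Du(x)|\le C\big(u(x)/d+d\big),$$
*where $C$ depends only on $g$, $b$ and an upper bound for $\beta$.*

*Proof.* Since $B>0$, (7) gives $D^2u\le K(1+|Du|^2)g_0$ for a constant $K>0$. Put $w=(1-e^{-Ku})/K$, so that $0\le w\le u$. Where $Dw\ne0$, the unit vector $\xi=Dw/|Dw|$ satisfies
$$D^2w(\xi,\xi)=e^{-Ku}\big(D^2u(\xi,\xi)-K|Du|^2\big)\le K.$$
So along the integral curve of $-\xi$ from $x$, the function $|Dw|$ decreases at rate at most $K$. If $|Dw(x)|>Kd$, this curve continues for length $d$, and along it $w$ decreases at rate at least $|Dw(x)|-Kd$. As $w\ge0$, we obtain in all cases $|Dw(x)|\le w(x)/d+Kd$. Finally, $|Du|\le e^{Kb}|Dw|$. ∎

**Proposition 3.** *Let $\theta<\vartheta<n\pi/2$, and suppose that $P_\beta[0]<\vartheta<P_\beta[b]$ on $X$. Then $P_\beta[u]=\vartheta$ has a smooth solution $u:X\to(0,b)$.*

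*Proof.* For $\tau\in[0,1]$ use the metric $dt^2+g_{\tau t}$, with corresponding operators $A^\tau$ and $P^\tau$. Define the smooth function $q_\tau(x,t)$ by $\Theta(A^\tau[t]+q_\tau I)=\vartheta$, where $A^\tau[t]$ is the shape operator of the slice at height $t$. Put
$$\beta_\tau=q_\tau+\tau(\beta-q_1)+(1-\tau)(t-b/2),\qquad \Phi(\tau,u)=P^\tau_{\beta_\tau}[u]-\vartheta .$$
Let $U=\{u\in C^{2,1/2}(X):0<u<b\}$. Then $\Phi:[0,1]\times U\to C^{0,1/2}(X)$ is smooth. By Schauder theory, $D_u\Phi$ is Fredholm of index $0$ and the zeros of $\Phi$ are smooth functions. We need a zero with $\tau=1$.

*The zero set $Z$ is compact.* Lemma 2 bounds $|Du|$. At a maximum of $h$, Lemma 1 gives $\sigma h\le2nC_1$. Here $\sigma\ge\frac12\sin2\alpha>0$, because $\vartheta>(n-1)\pi/2$. So all derivatives of $u$ are bounded, uniformly in $\tau$. Moreover, $\beta_\tau-q_\tau$ is negative at $t=0$ and positive at $t=b$. By touching, a limit of solutions cannot attain the value $0$ or $b$.

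*At $\tau=0$ there is exactly one zero, and it is nondegenerate.* The metric is a product, and $\beta_0=\tan(\vartheta/n)+t-b/2$. Touching by constants gives $\max u\le b/2\le\min u$, so the only solution is $u\equiv b/2$. The linearization there is $\cos^2(\vartheta/n)(n-\Delta)$, which is invertible.

*Parity.* By compactness, there is a finite-dimensional subspace $E$ with $E+\operatorname{im}D_u\Phi=C^{0,1/2}(X)$ at every point of $Z$. Near $Z$, the set $\Phi^{-1}(E)$ is then a smooth manifold of dimension $\dim E+1$, with boundary at $\tau=0,1$. Restrict $\Phi$ to a compact neighbourhood of $Z$ in this manifold. By Sard's theorem there are regular values $y\in E$ arbitrarily close to $0$. If $Z$ had no point with $\tau=1$, the preimage of a small such $y$ would be a compact $1$-manifold with exactly one boundary point. This is impossible. ∎

## 4. Proof of the theorem

If $r=R_0$, take $u=0$. So let $R_0<r\le R_1$. After rescaling the metric we may assume that $r=\tan(\theta/n)$. The equation to solve is then $\Theta(A)=\theta$, and the shape operator of $H$ satisfies $A_H\ge0$ and $\Theta(A_H)<\theta$.

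### Step 1. Passing to a closed manifold

Since $H$ is locally convex and the curvature is nonpositive, the Jacobi fields of the normal geodesics leaving $H$ have nondecreasing length. So the normal exponential map pulls the metric back to a metric $g=dt^2+g_t$ on $H\times[0,\infty)$, with $\partial_tg_t\ge0$. Let $\psi$ be the pullback of half the squared distance to a fixed point of $M$. Then
$$\bar\nabla^2t=\tfrac12\partial_tg_t\ge0,\qquad \bar\nabla^2\psi\ge g. \tag{8}$$

A $C^2$ graph touching the graph of $f$ from below also touches, from below, the smooth hypersurfaces in the definition of the weak curvature bound. Letting $r'\uparrow R_1$, we get:
$$\text{if $w$ touches $f$ from below at $x\in\Omega$, then $A[w](x)\ge0$ and $\Theta(A[w](x))\ge\theta$.} \tag{9}$$
Taking $w=0$ shows that $f>0$ in $\Omega$. So the relatively compact sets $\Omega_\delta=\{f>\delta\}$ exhaust $\Omega$ as $\delta\to0$.

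Put $b=\max f+2$. Choose a compact smooth domain $H_0\subset H$ with $\overline\Omega$ in its interior, and let $X$ be its double. Choose a smooth $\varphi:X\to[0,1]$, supported in the interior of $H_0$ and equal to $1$ near $\overline\Omega$. Choose a metric $g'$ on $X$ equal to $g_0$ on $\operatorname{supp}\varphi$.

Replace $g_t$ by $\varphi g_t+(1-\varphi)g'$. This defines a metric on $X\times[0,b]$ that is unchanged over $\overline\Omega$. Since $A[0]=\varphi A_H$, we have
$$\Theta(A[0])<\theta\quad\text{on }X. \tag{10}$$
Extend $f$ by zero to $X$.

### Step 2. Penalization

*For every small $\delta>0$ there are $\vartheta\in(\theta,\theta+\delta)$ and $u_\delta\in C^\infty(X)$ such that*
$$0<u_\delta<f+\delta\ \text{ on }X,\qquad P_\delta[u_\delta]=\vartheta\ \text{ on }\Omega_\delta. \tag{11}$$

Take $\delta<1$ so small that $\theta+\delta<n\pi/2$ and, by (10), $P_\delta[0]<\theta$. Choose $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\overline{\Omega_\delta}$.

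We first choose constants $\varepsilon\in(0,\delta)$, $\vartheta\in(\theta,\theta+\delta)$ and $\Lambda>\delta$ such that $P_\Lambda[b]>\vartheta$, and such that **every** $C^2$ function $u:X\to(0,b)$ has these properties:

**(a)** $P_\Lambda[u]>\vartheta$ at each maximum point of $u-b\chi$.

**(b)** If $u-f$ attains a maximum $m\ge0$ at $x\in\operatorname{supp}\chi$, then $P_\Lambda[u](x)>\vartheta$. If also $m\le2\varepsilon$, then $P_\delta[u](x)>\vartheta$.

In making this choice, constants $C$ may depend on $\chi$, but not on $u$.

In case (b), the function $u-m$ touches $f$ from below at $x$. Since $f$ is locally Lipschitz, $|Du(x)|\le C$ and so $\nu\ge1/C$. By (9), the eigenvalues $\kappa_i$ of $A[u-m](x)$ form a point of the compact set
$$\mathcal K=\Big\{\kappa\in[0,\infty]^n:\ \sum_i\arctan\kappa_i\ge\theta\Big\}.$$
By (7), the eigenvalues $\lambda_i$ of $A[u](x)$ are those of the form $-D^2u+S$ relative to the positive form $\gamma/\nu$. Replacing $u$ by $u-m$ changes each of these forms by $O(m)$, whatever the size of $D^2u$. The min–max principle therefore gives
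$$\lambda_i\ge\frac{\kappa_i}{1+Cm}-Cm,\qquad P_\delta[u](x)\ge\sum_i\arctan\Big(\frac{\kappa_i}{1+Cm}-Cm+\frac\delta C\Big).$$
The last sum is continuous in $(\kappa,m)\in\mathcal K\times[0,b]$, and it exceeds $\theta$ when $m=0$. By compactness we can choose $\varepsilon$ and $\vartheta$ so that it exceeds $\vartheta$ whenever $m\le2\varepsilon$.

We have also shown that $\nu\ge1/C$ and $A[u]\ge-CI$ in case (b). The same bounds hold in case (a), where $Du=b\,D\chi$ and $D^2u\le b\,D^2\chi$, and they hold for the constant function $b$. Since $\vartheta<n\pi/2$, every sufficiently large $\Lambda$ meets the remaining requirements.

Now choose a smooth function $\beta:X\times[0,b]\to[\delta,\Lambda]$ with
$$
\begin{aligned}
\beta&=\delta&&\text{on }\{t=0\}\cup\{x\in\overline{\Omega_\delta},\ t\le f(x)+\varepsilon\},\\
\beta&=\Lambda&&\text{on }\{t\ge f(x)+2\varepsilon\}\cup\{t\ge b\chi(x)+\varepsilon\}.
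\end{aligned}
$$
This is possible because the two sets are compact and disjoint. The second contains $\{t=b\}$, so $P_\beta[0]<\vartheta<P_\beta[b]$. Proposition 3 gives a smooth $u:X\to(0,b)$ with $P_\beta[u]=\vartheta$.

If $\max(u-b\chi)\ge\varepsilon$, then $\beta(x,u)=\Lambda$ at a maximum point, contradicting (a). Hence $u<\varepsilon$ outside $\operatorname{supp}\chi$.

Suppose that $m=\max(u-f)\ge\varepsilon$. This maximum is then attained in $\operatorname{supp}\chi$. If $m\le2\varepsilon$, we contradict (b) because $\beta\ge\delta$. If $m>2\varepsilon$, we contradict (b) because $\beta(x,u)=\Lambda$ at that point.

Thus $u<f+\varepsilon$, and so $\beta(x,u)=\delta$ on $\Omega_\delta$. This proves (11) with $u_\delta=u$.

From now on, all constants are independent of $\delta$.

### Step 3. A positive lower bound

Let $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. By (10) there is $c\in(0,1)$ such that $P_\delta[\tau\zeta]<\theta$ for all $\tau,\delta\in[0,c]$. Let $\delta\le c$ be so small that $\operatorname{supp}\zeta\subset\Omega_\delta$.

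Then $u_\delta>c\zeta$. Otherwise, since $u_\delta>0$, some $\tau\zeta$ with $0<\tau\le c$ would touch $u_\delta$ from below at a point of $\operatorname{supp}\zeta$. At that point $\vartheta=P_\delta[u_\delta]\le P_\delta[\tau\zeta]<\theta$, which is false.

So on each compact subset of $\Omega$, the functions $u_\delta$ have a uniform positive lower bound as $\delta\to0$.

### Step 4. The interior curvature bound

Fix $a>0$ and let $\delta<a/2$ be small. By (11), the compact set $\{u_\delta\ge a\}$ lies in $\Omega_\delta$. On the graph over $\Omega_\delta$, apply Section 2 with $V=\delta\,\partial_t$ and $v_0=1$. By (2), $T\ge2c_0$ for a constant $c_0>0$. For small $\delta$, formulas (3) and (8) give
$$Lt\ge-\sigma,\qquad L\psi\ge T(1-C\delta)-C\sigma\ge c_0-C\sigma .$$
With $C_1$ from Lemma 1, put
$$K=\frac{C_1+1}{c_0},\qquad p=4+2K^2\sup_{\overline\Omega\times[0,b]}|\bar\nabla\psi|^2 .$$
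On the part of the graph where $t>a$, if it is nonempty, the function
$$W=\log h+p\log(t-a)+K\psi$$
attains a maximum. There $\nabla W=0$. Since $F_i\le1$, this gives
$$\frac{p\,|\nabla t|_F^2}{(t-a)^2}=\frac1p\,\big|\nabla\log h+K\nabla\psi\big|_F^2\le\frac12|\nabla\log h|_F^2+1 .$$
By Lemma 1, at the same point,
$$0\ge LW\ge\frac{\sigma h}{2n}-C_1-1-\frac{p\,\sigma}{t-a}+K(c_0-C\sigma)=\sigma\Big(\frac h{2n}-\frac p{t-a}-CK\Big).$$
We need only $\sigma>0$ here, so the endpoint angle requires no separate argument. It follows that $(t-a)h\le C$ at the maximum point, and so $W\le C$ everywhere. That is,
$$(u_\delta-a)^p\,h\le C\quad\text{on }\{u_\delta>a\}. \tag{12}$$

### Step 5. The limit

On a compact subset of $\Omega$, Step 3 gives $u_\delta\ge2a$ for some $a>0$ and all small $\delta$. So (12) bounds $h$ there. Lemma 2, applied to $P_\delta[u_\delta]=\vartheta$ on balls in $\Omega_\delta$, bounds $|Du_\delta|$. By the regularity property, a subsequence converges in $C^\infty_{\rm loc}(\Omega)$, as $\delta\to0$, to a function $u$ with
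$$0<u\le f,\qquad \Theta(A[u])=\theta .$$
By (2), $A[u]>0$, so the graph is convex and has $\hat R_\theta=r$. Since $0\le u\le f$, the function $u$ extends continuously by zero to $\partial\Omega$.

Finally, suppose that $f$ is Lipschitz. For $x\in\Omega$ put $d=\min\{1,\operatorname{dist}(x,X\setminus\Omega)\}$. Then $u(x)\le f(x)\le Cd$, and Lemma 2 with $\beta=0$ gives $|Du(x)|\le C$. As $u$ vanishes on $\partial\Omega$, it is Lipschitz on $\overline\Omega$. ∎

## References

[G] C. Gerhardt, *Closed Weingarten hypersurfaces in Riemannian manifolds*, J. Differential Geom. 43 (1996), 612–641.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Hu] G. Huisken, *Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature*, Invent. Math. 84 (1986), 463–480.

[L] P.-L. Lions, *Sur les équations de Monge-Ampère I*, Manuscripta Math. 41 (1983), 1–43.

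[QZ] G. Qiu and X. Zhou, *A priori interior estimates for special Lagrangian curvature equations*, arXiv:2407.15159.

[SUW] W. Sheng, J. Urbas and X.-J. Wang, *Interior curvature bounds for a class of curvature equations*, Duke Math. J. 123 (2004), 235–264.

[Sm] S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965), 861–866.

[S1] G. Smith, *The non-linear Dirichlet problem in Hadamard manifolds*, arXiv:0908.3590.

[S2] G. Smith, *Special Lagrangian curvature*, Math. Ann. 355 (2013); arXiv:math/0506230.

[S3] G. Smith, *The non-linear Plateau problem in non-positively curved manifolds*, Trans. Amer. Math. Soc. 365 (2013), 1109–1124.

[S4] G. Smith, *The Plateau problem for convex curvature functions*, arXiv:1008.3545.
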